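\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=2.85cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Unboundedness of the Auckly--Sadun energies]
{An Unboundedness Theorem for the Auckly--Sadun Energies of Surfaces}
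\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A31; Secondary 49Q10, 57K45}
\keywords{M\"obius energy, Auckly--Sadun energy, regularized Riesz energy, second variation}

\begin{document}

\begin{abstract}
Auckly and Sadun extended the M\"obius energy of knots to a family $E_s$ of M\"obius invariant energies of surfaces, and expected $E_s$ to be bounded below for large $s$. We prove that, for every $s$, it is unbounded below in every $C^2$ neighborhood of every closed surface and has no local minimizer. We also answer a question of O'Hara in all dimensions $m\ge3$: modulo M\"obius transformations, the round $m$-sphere is a strict local extremum of the corresponding invariant energy, but it is neither a global minimum nor a global maximum.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:intro}

Let $M\subset\R^n$ be a submanifold of dimension $m$, with $1\le m<n$. Unless stated otherwise, submanifolds are smooth, closed, connected and embedded. The integral
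\begin{equation}\label{eq:formal}
 \int_M\int_M\frac{\dd x\dd y}{|x-y|^{2m}}
\end{equation}
is formally M\"obius invariant, but it diverges along the diagonal. For $m=1$ its regularization is the knot energy of O'Hara~\cite{OH91}. Its invariance and its minimizers were found in~\cite{FHW}.

\begin{theorem}[Freedman--He--Wang]\label{thm:FHW}
The regularized energy of closed curves in $\R^3$ is M\"obius invariant. Its absolute minimizers are the round circles.
\end{theorem}

For surfaces the divergence has a logarithmic part, and discarding it destroys scale invariance. Auckly and Sadun~\cite{AS} restored the invariance by measuring the cutoff against the curvature. Let $A$ be the second fundamental form, $\mathring A$ its trace-free part and $K$ the Gauss curvature. Put
\[
 \Delta=2|\mathring A|^2,\qquad W(M)=\int_M\Delta ,
\]
so that $\Delta=(\kappa_1-\kappa_2)^2$ in $\R^3$. With $0\log0=0$, the \emph{Auckly--Sadun energies} are
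\begin{equation}\label{eq:AS}
\begin{split}
 E_s(M)&=\int_MV(x)\dd x+sW(M),\qquad s\in\R,\\
 V(x)&=\lim_{\eps\to0}\left(\int_{M\setminus B_\eps(x)}\frac{\dd y}{|x-y|^4}
 -\frac\pi{\eps^2}+\frac{\pi\Delta(x)}{16}\log\bigl(\eps^2\Delta(x)\bigr)+\frac{\pi K(x)}4\right).
\end{split}
\end{equation}
They are M\"obius invariant and vanish on round spheres. They are finite on embedded surfaces and infinite on self-intersecting ones.

To find optimal shapes by minimization, one first needs a lower bound. Auckly and Sadun showed that $E_s$ has none when $s$ is sufficiently negative. They reported evidence that $E_s$ is bounded below when $s$ is sufficiently positive, and left this as an open problem. Our main result settles it in the negative.

\begin{theorem}\label{thm:main}
Let $s\in\R$, and let $M\subset\R^n$ be any surface.
\begin{enumerate}
\item There are surfaces $M_j$, isotopic to $M$ and converging to $M$ in $C^2$, such that
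\[
 E_s(M_j)\to-\infty .
\]
\item The surface $M$ is not a local minimizer of $E_s$, even in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) persists if one adds to $E_s$ any functional that is locally bounded in $C^2$. Hence no continuous function of the Willmore energy, and no integral of a continuous function of the principal curvatures, can produce a lower bound. Taking $M=\Sph^2\subset\R^3$ shows that convexity does not help either. The energies of Kusner and Sullivan~\cite{KS}, which insert a nonnegative angular factor into \eqref{eq:formal}, are not affected.
\end{remark}

There is a parallel problem in every dimension. It is phrased through the beta function of Brylinski~\cite{Br}, which was extended to higher dimensions by Fuller and Vemuri~\cite{FV} and by O'Hara and Solanes~\cite{OS}.

\begin{definition}
The function $B_M(z)=\int_M\int_M|x-y|^z\dd x\dd y$, defined for $\re z>-m$, continues meromorphically. We write
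\[
 B_M(z)=\frac{R(M)}{z+2m}+P(M)+O(z+2m),
\]
and set $\cE=P$ if $m$ is odd and $\cE=R$ if $m$ is even.
\end{definition}

The functional $\cE$ is M\"obius invariant \cite{OS,OH20}, and it vanishes on round spheres. For $m=1$ it is the energy in Theorem~\ref{thm:FHW}, up to an additive constant. For $m=2$ it equals $\frac\pi8W\ge0$. O'Hara~\cite[Section~6]{OH20} asked whether round spheres give the minimum or the maximum in general, and reported numerical evidence against this for $m=4$. We give both the local and the global answer.

\begin{theorem}\label{thm:local}
The round $m$-sphere in $\R^n$ has a $C^{4m+4}$ neighborhood in which every non-round $M$ is not critical for $\cE$ and satisfies
\[
 \cE(M)>0\quad\text{if }m\equiv1,2\pmod4,\qquad
 \cE(M)<0\quad\text{if }m\equiv0,3\pmod4 .
\]
If $m=2$ and $s\in\R$ is given, the neighborhood can be chosen so that also $E_s(M)<0$.
\end{theorem}

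\begin{theorem}\label{thm:global}
For every $m\ge3$, the functional $\cE$ is unbounded above and below on smooth convex hypersurfaces of $\R^{m+1}$.
\end{theorem}

The sign of $\cE$ for $m\le2$ is known and is included for completeness. Note that the round sphere is a strict local \emph{maximum} of every $E_s$, modulo M\"obius transformations.

Our approach comes from the gap theorem of Li and Li~\cite{LL} for the M\"obius cross energy, which in turn builds on Mondino and Nguyen~\cite{MN}. One diagonalizes the Hessian at the symmetric configuration, identifies its kernel with the M\"obius motions, and removes that kernel by a normalization. We carry this out for the whole family $B_M(z)$ at once. For surfaces, the finite part of the Hessian has eigenvalues asymptotic to $-\frac\pi8\ell^4\log\ell$ on harmonics of degree $\ell$, whereas $sW$ contributes only about $s\ell^4$. We then show that the same logarithm appears at high frequency on every surface.

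\medskip
\paragraph{\bf Outline of the paper.}
Section~\ref{sec:cont} collects the facts on analytic continuation and M\"obius invariance. In Section~\ref{sec:hess}, we compute the second variation at the round sphere and find its kernel. Section~\ref{sec:local} contains the remainder estimate, the normalization lemma and the proof of Theorem~\ref{thm:local}. Section~\ref{sec:global} proves Theorem~\ref{thm:global}. Finally, Section~\ref{sec:main} treats high-frequency perturbations and proves the main theorem.

\section{Analytic continuation and M\"obius invariance}\label{sec:cont}
In this section, we express all the energies through $B_M$. The material is essentially contained in \cite{AS,FV,OS,OH20}. We give the proofs because we need to know how the continuation depends on the embedding.

Fix a closed Riemannian $m$-manifold $\Sigma$. For an embedding $F:\Sigma\to\R^n$ with Jacobian $J_F$, consider
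\begin{equation}\label{eq:weighted}
 \int_\Sigma|F(x)-F(y)|^z\,\omega(x,y,z)J_F(y)\dd y,\qquad \re z>-m,
\end{equation}
where the weight $\omega$ is smooth and is entire in $z$. Choose $t_0$ below the injectivity radius, and an even cutoff $\zeta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. In polar coordinates $y=\exp_x(t\vartheta)$, write
\[
 \dd y=t^{m-1}\jmath(x,t\vartheta)\dd t\dd\vartheta,\qquad
 g_F(x,\vartheta,t)=\left|\frac{F(y)-F(x)}t\right|>0 .
\]
The part of \eqref{eq:weighted} carrying the factor $1-\zeta(\operatorname{dist}(x,y))$ is entire in $z$. We call it the \emph{far part}. The rest is $\int_0^\infty t^{z+m-1}G\dd t$, where
\begin{equation}\label{eq:G}
 G(x,t,z)=\zeta(t)\int_{|\vartheta|=1}g_F^{\,z}\,\omega\,J_F(y)\,\jmath\dd\vartheta .
\end{equation}
The substitution $(t,\vartheta)\mapsto(-t,-\vartheta)$ shows that $G$ is even in $t$.

\begin{lemma}\label{lem:cont}
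The integral \eqref{eq:weighted} continues meromorphically to $\re z>-2m-1$, with simple poles at most at $z=-m,-m-2,\dots$. Away from these points, $B_{F(\Sigma)}(z)$ is a smooth function of $(F,z)$, where $F$ ranges over the $C^{m+2}$ embeddings. The functionals $R$ and $P$ are smooth on the same set of embeddings.
\end{lemma}

\begin{proof}
Let $T_mG$ be the Taylor polynomial of degree $m$ at $t=0$. Then
\begin{equation}\label{eq:mellin}
\begin{split}
 \int_0^\infty t^{z+m-1}G\dd t
 ={}&\sum_{i=0}^m\frac{\partial_t^iG|_{t=0}}{i!\,(z+m+i)}
 +\int_0^1t^{z+m-1}(G-T_mG)\dd t\\
 &+\int_1^\infty t^{z+m-1}G\dd t .
\end{split}
\end{equation}
The terms with odd $i$ vanish, and both integrals on the right are holomorphic for $\re z>-2m-1$. This gives the continuation.

The right side of \eqref{eq:mellin} is a bounded linear functional of $G\in C^{m+1}[0,t_0]$. The maps $F\mapsto(F(y)-F(x))/t$ and $F\mapsto\mathrm dF$ are bounded and linear from $C^{m+2}$ to $C^{m+1}$. The functions $g_F^{\,z}$ and $J_F$ are powers of positive polynomial expressions in these quantities, so they depend smoothly on $(F,z)$ in the Banach algebra $C^{m+1}$. The far part is smooth as well. Multiplying by $J_F(x)$ and integrating in $x$ gives the assertion on $B$. Finally, $R$ and $P$ are Cauchy integrals of $B$ over $|z+2m|=1/2$.
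\end{proof}

In particular $R=0$ for odd $m$. We define the densities of $R$ and $P$ by
\[
 b_M(x,z):=\int_M|x-y|^z\dd y=\frac{\mathsf r_M(x)}{z+2m}+\mathsf p_M(x)+O(z+2m).
\]

\begin{lemma}\label{lem:surface}
For $m=2$ one has $\mathsf r_M=\frac\pi8\Delta$, and
\begin{equation}\label{eq:split}
 E_s(M)=P(M)+\frac\pi{16}\int_M\Delta\log\Delta+sW(M)+\frac{\pi^2}2\chi(M).
\end{equation}
\end{lemma}

\begin{proof}
Write $M$ near $x$ as a graph over $T_xM$. Above the point $t\vartheta$, the squared distance to $x$ and the area element are
\[
 t^2+\tfrac14|A(\vartheta,\vartheta)|^2t^4+O(t^5),\qquad
 1+\tfrac12\bigl(|A(\vartheta,\vartheta)|^2+|A(\vartheta,\vartheta^\perp)|^2\bigr)t^2+O(t^3).
\]
Since $\int|A(\vartheta,\vartheta^\perp)|^2\dd\vartheta=\frac\pi4\Delta(x)$, the area of $M\cap B_\rho(x)$ is
\[
 a(\rho)=\pi\rho^2+\frac{\pi\Delta(x)}{32}\rho^4+h(\rho),\qquad h(\rho)=O(\rho^5).
\]
Therefore
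\[
 b_M(x,z)=\frac{2\pi}{z+2}+\frac{\pi\Delta(x)}{8(z+4)}
 +\int_0^1\rho^z\dd h+\int_1^\infty\rho^z\dd a .
\]
Integration by parts shows that the third term is holomorphic for $\re z>-5$. This identifies $\mathsf r_M$. The same decomposition of $a$ gives
\[
 \int_\eps^\infty\rho^{-4}\dd a=\frac\pi{\eps^2}-\frac{\pi\Delta(x)}8\log\eps+\mathsf p_M(x)+o(1).
\]
Thus $V=\mathsf p_M+\frac\pi{16}\Delta\log\Delta+\frac\pi4K$, and \eqref{eq:split} follows from the Gauss--Bonnet theorem.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $T$ be a M\"obius transformation with $T(M)\subset\R^n$. Then $\cE(TM)=\cE(M)$. If $m=2$, then also $E_s(TM)=E_s(M)$.
\end{proposition}

\begin{proof}
Let $e^\phi$ be the conformal factor, so that $|Tx-Ty|^2=e^{\phi(x)+\phi(y)}|x-y|^2$. Put $\beta=m+z/2$. Then
\[
 e^{m\phi(x)}b_{TM}(Tx,z)=\int_M|x-y|^ze^{\beta(\phi(x)+\phi(y))}\dd y .
\]
Write the exponential as $1+\beta(\phi(x)+\phi(y))+\beta^2\omega$. By Lemma~\ref{lem:cont}, the weights $\phi(x)+\phi(y)$ and $\omega$ produce at most simple poles at $\beta=0$. Hence $e^{m\phi}\,\mathsf r_{TM}\circ T=\mathsf r_M$, and $R$ is invariant. Integrating in $x$ and using the symmetry in $x$ and $y$, we also get
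\[
 P(TM)=P(M)+\int_M\phi\,\mathsf r_M .
\]
For odd $m$ the last term vanishes. For $m=2$ it equals $\frac\pi8\int\phi\Delta$. In that case $\Delta$ is multiplied by $e^{-2\phi}$, so the second term of \eqref{eq:split} changes by $-\frac\pi8\int\phi\Delta$.
\end{proof}

\section{The second variation and its M\"obius kernel at the round sphere}\label{sec:hess}
In this section, we diagonalize the second variation of $B_M(z)$ at the round sphere. We then pass to $z=-2m$ and describe the kernel.

Stereographic projection is the restriction of a M\"obius transformation of $\R^{n+1}$. By Proposition~\ref{prop:inv}, we may therefore work in $\Sph^n\subset\R^{m+1}\times\R^{n-m}$, near the great sphere $\Sph^m=\Sph^m\times\{0\}$. The submanifolds close to it in $C^1$ are the normal graphs
\[
 M_u=F_u(\Sph^m),\qquad F_u(x)=\frac{(x,u(x))}{\sqrt{1+|u(x)|^2}},\qquad u:\Sph^m\to\R^{n-m}.
\]
Let $u=\sum_{\ell\ge0}u_\ell$ be the expansion in spherical harmonics, and set
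\[
 \lambda_\ell=\ell(\ell+m-1),\qquad
 \Pi_\ell=(\ell-1)\ell(\ell+1)\cdots(\ell+m),\qquad
 \cN(u)=\sum_\ell\Pi_\ell|u_\ell|_{L^2}^2 .
\]
We use the classical Funk--Hecke formula; see, for example,~\cite{Be}. For $\re z>-m$, the operator with kernel $|x-y|^z$ on $\Sph^m$ acts on harmonics of degree $\ell$ as multiplication by
\begin{equation}\label{eq:FH}
 \mu_\ell(z)=2^{z+m}\pi^{m/2}\,
 \frac{\Gamma(\frac{z+m}2)\,\Gamma(\ell-\frac z2)}{\Gamma(-\frac z2)\,\Gamma(\ell+m+\frac z2)} .
\end{equation}
Since $B_{\Sph^m}=|\Sph^m|\mu_0$, we obtain $\cE(\Sph^m)=0$, $P(\Sph^2)=-\pi^2$ and $E_s(\Sph^2)=0$.

\begin{proposition}\label{prop:hess}
For smooth $u$ and $z$ away from the poles,
\begin{equation}\label{eq:expansion}
 B_{M_{\tau u}}(z)=B_{\Sph^m}(z)+\tau^2\sum_\ell q_\ell(z)|u_\ell|_{L^2}^2+O(\tau^4).
\end{equation}
With $\beta=m+z/2$ and $\kappa=2^{2\beta-m}\pi^{m/2}\Gamma(\beta-1-\frac m2)$, the coefficients are given by
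\begin{equation}\label{eq:q}
 \frac{q_\ell}{\kappa}=\frac{\Gamma(\ell+m+1-\beta)}{2\,\Gamma(m-\beta)\Gamma(\ell-1+\beta)}
 +\frac{(\beta-1-\frac m2)(\lambda_\ell-\beta)+\frac12(m-\beta)(1-\beta)}{\Gamma(\beta)} .
\end{equation}
\end{proposition}

\begin{proof}
The submanifolds $M_u$ and $M_{-u}$ are congruent, so only even powers of $\tau$ occur. Put $r=|x-y|$. Uniformly in $x\ne y$,
\begin{align*}
 \frac{|F_{\tau u}(x)-F_{\tau u}(y)|^2}{r^2}
 &=1+\tau^2\left(\frac{|u(x)-u(y)|^2}{r^2}-\frac{|u(x)|^2+|u(y)|^2}2\right)+O(\tau^4),\\
 J_{F_{\tau u}}&=1+\frac{\tau^2}2\bigl(|\nabla u|^2-m|u|^2\bigr)+O(\tau^4).
\end{align*}
For $\re z>2$, the coefficient of $\tau^2$ in $B_{M_{\tau u}}(z)$ is therefore
\[
 \iint r^z\bigl(|\nabla u(x)|^2-\beta|u(x)|^2\bigr)\dd x\dd y
 +\frac z2\iint r^{z-2}|u(x)-u(y)|^2\dd x\dd y .
\]
This has the form in \eqref{eq:expansion}, with
\[
 q_\ell(z)=(\lambda_\ell-\beta)\mu_0(z)+z\mu_0(z-2)-z\mu_\ell(z-2).
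\]
By \eqref{eq:FH},
\[
 \mu_0(z)=\kappa\,\frac{\beta-1-\frac m2}{\Gamma(\beta)},\qquad
 -z\mu_\ell(z-2)=\kappa\,\frac{\Gamma(\ell+m+1-\beta)}{2\,\Gamma(m-\beta)\Gamma(\ell-1+\beta)},
\]
which gives \eqref{eq:q}. The $q_\ell$ grow at most polynomially in $\ell$, locally uniformly in $z$ off the poles, while $|u_\ell|_{L^2}$ decays rapidly. By Lemma~\ref{lem:cont}, the identity extends to the remaining $z$ by analytic continuation.
\end{proof}

\begin{proposition}\label{prop:coeff}
The quadratic term of $u\mapsto\cE(M_u)$ is $c_m\,\cN(u)$, where
\begin{equation}\label{eq:cm}
 c_m=\frac{\pi^{m/2}\,\Gamma(-1-\frac m2)}{2^{m+1}(m-1)!}\quad(m\text{ odd}),\qquad
 c_m=\frac{(-1)^{m/2+1}\pi^{m/2}}{2^m(\frac m2+1)!\,(m-1)!}\quad(m\text{ even}).
\end{equation}
For $m=2$, the quadratic term of $P(M_u)$ is $\sum_{\ell\ge2}d_\ell|u_\ell|_{L^2}^2$, where
\begin{equation}\label{eq:dl}
 d_\ell=\frac\pi{16}\Pi_\ell\Bigl(\log4+\frac52-H_{\ell+2}-H_{\ell-2}\Bigr)-\frac\pi8(2\lambda_\ell-1)
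\end{equation}
and $H_k=\sum_{i=1}^k1/i$. In particular $d_\ell\le\frac45\Pi_\ell$, and $d_\ell\sim-\frac\pi8\ell^4\log\ell$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
At $\beta=0$, the right side of \eqref{eq:q} equals $\Pi_\ell/(2(m-1)!)$. For odd $m$, the factor $\kappa$ is regular there. For even $m$,
\[
 \Gamma\Bigl(\beta-1-\frac m2\Bigr)=\frac{(-1)^{m/2+1}}{(\frac m2+1)!}\cdot\frac2{z+2m}+O(1).
\]
This proves \eqref{eq:cm}.

Now let $m=2$, and let $\gamma$ be Euler's constant. Then
\[
 \kappa=\frac\pi{8\beta}\Bigl(1+\beta\bigl(\log4+\tfrac32-\gamma\bigr)+O(\beta^2)\Bigr).
\]
The second term of \eqref{eq:q} is $(1-2\lambda_\ell)\beta+O(\beta^2)$. For $\ell\ge2$, the first term is
\[
 \tfrac12\Pi_\ell\bigl(1+\beta(1+\gamma-H_{\ell+2}-H_{\ell-2})\bigr)+O(\beta^2),
\]
and the constant term of $q_\ell$ is \eqref{eq:dl}. For $\ell=0$ and $\ell=1$, the first term is $-\beta+O(\beta^2)$ and $3\beta+O(\beta^2)$ respectively. It cancels the second to first order, so these modes do not contribute.
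\end{proof}

Thus $c_m>0$ for $m\equiv1,2\pmod4$, and $c_m<0$ otherwise. The kernel of $\cN$ is
\[
 \cK=\{h:\ h(x)=a+Lx,\ a\in\R^{n-m},\ L\in\operatorname{Hom}(\R^{m+1},\R^{n-m})\},
\]
and
\begin{equation}\label{eq:coercive}
 \cN(u)\ge|u|_{L^2}^2\qquad\text{for }u\perp\cK .
\end{equation}
Each $h\in\cK$ comes from a M\"obius motion. Indeed, for $(x,y)\in\Sph^n$ put
\begin{equation}\label{eq:Xh}
 X_h(x,y)=(-L^Ty,Lx)+(0,a)-\inner ay(x,y).
\end{equation}
This is a rotation field plus the gradient of a linear function, hence a conformal field of $\Sph^n$. It satisfies $X_h(x,0)=(0,h(x))$. We denote its time-one flow by $\Phi_h$.

\section{Remainder estimate and normalization lemma}\label{sec:local}
In this section, we pass from the second variation to a neighborhood of the sphere. Set $k_0=4m+4$.

\begin{lemma}\label{lem:remainder}
Let $\mathcal F(u)$ be $R(M_u)$ or $P(M_u)$, and let $Q$ be its quadratic term at $0$. For smooth $u$ with $|u|_{C^{k_0}}$ small,
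\[
 |\mathcal F(u)-\mathcal F(0)-Q(u)|+\bigl|\mathrm d\mathcal F(u)[u]-2Q(u)\bigr|
 \le C|u|_{C^{k_0}}^2|u|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The functional $\mathcal F$ is even, and it is smooth near $0\in C^{m+2}$ by Lemma~\ref{lem:cont}. Taylor's theorem bounds the left side by $C|u|_{C^{m+2}}^4$. Sobolev embedding and interpolation give
\[
 |u|_{C^{m+2}}^2\le C|u|_{H^{2m+2}}^2\le C|u|_{L^2}|u|_{H^{4m+4}},
\]
and the estimate follows.
\end{proof}

The next lemma and its proof are adapted from the renormalization lemma in \cite[Section~5]{LL}.

\begin{lemma}\label{lem:slice}
For smooth $w$ with $|w|_{C^{k_0}}$ small, there is $h\in\cK$ such that $\Phi_h(M_w)=M_u$ with $u\perp\cK$. Moreover, $u\to0$ in $C^{k_0}$ as $w\to0$ in $C^{k_0}$.
\end{lemma}

\begin{proof}
Write $\Phi_h\circ F_w=(Z_1,Z_2)\in\R^{m+1}\times\R^{n-m}$, and put $\theta=Z_1/|Z_1|$ and $\eta=Z_2/|Z_1|$. For $(h,w)$ small in $\cK\times C^1$, the map $\theta$ is a diffeomorphism of $\Sph^m$ close to the identity. Thus $\Phi_h(M_w)=M_u$ with $u=\eta\circ\theta^{-1}$. For $e\in\cK$,
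\[
 \inner ue_{L^2}=\int_{\Sph^m}\inner\eta{e\circ\theta}\det(\mathrm d\theta)\dd x .
\]
The right side does not involve $\theta^{-1}$ and is smooth in $(h,w)\in\cK\times C^1$. For $w=0$, formula \eqref{eq:Xh} gives $\eta=h+O(|h|^2)$. So the projection of $u$ to $\cK$ vanishes at $(0,0)$, and its derivative in $h$ there is the identity.

The implicit function theorem provides a continuous solution $h=h(w)$ with $h(0)=0$. If $w\to0$ in $C^{k_0}$, then $\theta\to\operatorname{Id}$ and $\eta\to0$ in $C^{k_0}$. Hence $u\to0$ in $C^{k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The maps $\Phi_h$ extend to M\"obius transformations of $\R^{n+1}$. They therefore preserve the energies, criticality and roundness. By Lemma~\ref{lem:slice}, we may assume that $M=M_u$, where $0\ne u\perp\cK$ and $|u|_{C^{k_0}}$ is as small as we wish.

Proposition~\ref{prop:coeff}, Lemma~\ref{lem:remainder} and \eqref{eq:coercive} give
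\[
 \cE(M_u)=(c_m+o(1))\,\cN(u),\qquad
 \frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=1}\cE(M_{\tau u})=(2c_m+o(1))\,\cN(u)
\]
as $|u|_{C^{k_0}}\to0$. Since $\cN(u)>0$, the assertions on $\cE$ follow.

Let $m=2$. Then $\cE=\frac\pi8W$ and $c_2=\frac\pi8$, so $W(M_u)\ge\frac12\cN(u)$ for small $u$. The bound $d_\ell\le\frac45\Pi_\ell$ and Lemma~\ref{lem:remainder} give $P(M_u)+\pi^2\le\cN(u)\le2W(M_u)$. By \eqref{eq:split},
\[
 E_s(M_u)\le\Bigl(2+s+\frac\pi{16}\log\max_{M_u}\Delta\Bigr)W(M_u).
\]
This is negative for small $u$, because $\max\Delta\to0$ as $u\to0$ in $C^2$.
\end{proof}

\section{Large convex hypersurfaces}\label{sec:global}
In this section, we prove Theorem~\ref{thm:global} with hypersurfaces that mostly coincide with a cylinder. Let $\mathsf e_M$ be the density of $\cE$, that is, $\mathsf p_M$ for odd $m$ and $\mathsf r_M$ for even $m$.

For $0\le k<m$ and $d=m-k$, let $Z_k=\Sph^k\times\R^d\subset\R^{m+1}$. We define $b_{Z_k}(x,z)$ for $-2m-1<\re z<-d$ by continuing the integral over a ball about $x$ and adding the convergent integral over its complement. By homogeneity, the resulting density is a constant $\mathsf e_k$.

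\begin{lemma}\label{lem:cyl}
If $m\ge3$ is odd, then $\mathsf e_0>0>\mathsf e_2$. If $m\ge4$ is even, then $\mathsf e_1\mathsf e_3<0$.
\end{lemma}

\begin{proof}
The set $Z_0$ consists of two parallel hyperplanes. On the one containing $x$, the unit ball and its complement contribute $\pm|\Sph^{m-1}|/(z+m)$, which cancel. The other hyperplane contributes a convergent positive integral at $z=-2m$. Thus $\mathsf e_0>0$ for odd $m$.

For $k\ge1$, the whole integral converges in the strip $-m<\re z<-d$. Integrating first over $\R^d$, and then using \eqref{eq:FH} on $\Sph^k$, we find
\[
 b_{Z_k}(x,z)=2^{z+m}\pi^{m/2}\,
 \frac{\Gamma(-\frac{z+d}2)}{\Gamma(-\frac z2)}\cdot
 \frac{\Gamma(\frac{z+m}2)}{\Gamma(\frac{z+m+k}2)} .
\]
At $z=-2m$, everything before the last quotient is finite and positive. For $k=2$, the last quotient equals $-2/m$ there, so $\mathsf e_2<0$ for odd $m$. For even $m$, its numerator has a simple pole. Its denominators for $k=1$ and $k=3$ are
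\[
 \Gamma\Bigl(\frac{1-m}2\Bigr)\qquad\text{and}\qquad
 \frac{1-m}2\,\Gamma\Bigl(\frac{1-m}2\Bigr),
\]
which are finite, nonzero and of opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix a smooth convex function $f:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$. For $L\ge4$, put
\[
 M_L=\bigl\{(v,w)\in\R^{k+1}\times\R^d:\ |v|^2+f(|w|-L)=1\bigr\}.
\]
The defining function is smooth, convex and proper. Its derivatives are bounded near $M_L$, and its gradient is bounded away from zero on $M_L$, uniformly in $L$. Hence $M_L$ is a smooth convex hypersurface, and in balls of a fixed radius it is a graph with uniform bounds on all derivatives.

Convexity gives $|M_L\cap B_\rho(x)|\le|\Sph^m|\rho^m$. Summing over dyadic annuli, we obtain
\begin{equation}\label{eq:tail}
 \int_{M_L\setminus B_\rho(x)}|x-y|^{-2m}\dd y\le C\rho^{-m},
\end{equation}
and the same holds on $Z_k$. Together with \eqref{eq:mellin}, these bounds show that $|\mathsf e_{M_L}|\le C$, uniformly in $L$.

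If $x=(v,w)\in M_L$ and $|w|\le L-\sqrt L$, then $M_L$ and $Z_k$ coincide in $B_{\sqrt L}(x)$. By \eqref{eq:tail}, $\mathsf e_{M_L}(x)=\mathsf e_k+O(L^{-m/2})$. The remaining points form a set of volume $O(L^{d-1/2})$. Consequently,
\[
 \lim_{L\to\infty}L^{-d}\,\cE(M_L)=|\Sph^k|\,|B_1^d|\,\mathsf e_k .
\]
By Lemma~\ref{lem:cyl}, this limit is positive for one value of $k$ and negative for another.
\end{proof}

\section{Proof of the unboundedness theorem}\label{sec:main}
In this section, we show that the logarithm in \eqref{eq:dl} is present on an arbitrary surface $M\subset\R^n$. We then deduce the main theorem.

Choose a coordinate patch on $M$, and let $\varphi$ be one of its coordinates. Let $\nu\not\equiv0$ be a smooth normal field with compact support in the patch. For $|\delta|\le1$ and $N\ge1$, set
\begin{equation}\label{eq:ripple}
 \xi=\frac\delta{N^2}\sin(N\varphi)\,\nu,\qquad F(x)=x+\xi(x),\qquad M_{N,\delta}=F(M).
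\end{equation}
Then
\begin{equation}\label{eq:xi}
 |\xi|_{C^i}\le C_i|\delta|N^{i-2},\qquad i\ge0 .
\end{equation}
We take $N$ large, so that $F$ is an embedding for all $|\delta|\le1$. In particular, $M_{N,\delta}$ is isotopic to $M$.

\begin{lemma}\label{lem:W}
As $N\to\infty$,
\[
 W(M_{N,\delta})\to W(M)+c\,\delta^2\quad\text{in }C^2[-1,1],\qquad
 c=\frac12\int_M|\mathrm d\varphi|^4|\nu|^2>0 .
\]
\end{lemma}

\begin{proof}
The metric and the tangent planes of $F$ differ from those of $M$ by $O(1/N)$, and
\[
 \nabla^2F=A-\delta\sin(N\varphi)\,\mathrm d\varphi\otimes\mathrm d\varphi\;\nu+O(1/N).
\]
Let $S$ be the trace-free part of $\mathrm d\varphi\otimes\mathrm d\varphi\;\nu$, so that $2|S|^2=|\mathrm d\varphi|^4|\nu|^2$. Since $\nu$ is normal,
\[
 W(M_{N,\delta})=2\int_M\bigl|\mathring A-\delta\sin(N\varphi)S\bigr|^2+O(1/N).
\]
All these error bounds also hold for the derivatives in $\delta$. By the Riemann--Lebesgue lemma, $\sin(N\varphi)\rightharpoonup0$ and $\sin^2(N\varphi)\rightharpoonup\frac12$ on the patch. The claim follows.
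\end{proof}

The perturbation thus changes $W$ by a definite amount. On the other hand, it changes chord lengths and areas only by a relative error $O(N^{-2})$. The next proposition turns this contrast into a logarithmic loss of energy.

\begin{proposition}\label{prop:log}
One has
\begin{equation}\label{eq:log}
 P(M_{N,\delta})-P(M)=-\frac\pi8\bigl(W(M_{N,\delta})-W(M)\bigr)\log N+\rho_N(\delta),
\end{equation}
where $\rho_N$ is bounded in $C^2[-1,1]$, uniformly in $N$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:cont}, with $\Sigma=M$, its induced metric, and $\omega=1$. Call a family of functions $f_N(x,\vartheta,t,\delta,z)$ \emph{small} if
\[
 |\partial_t^i\partial_\delta^jf_N|\le C_{ij}N^{i-2}\qquad\text{for all }i,j\ge0,
\]
uniformly for $|t|\le t_0$, $|\delta|\le1$ and $|z+4|\le1/2$. Small families are closed under sums, products, and multiplication by smooth functions independent of $N$. By the chain rule, they are also closed under composition with smooth functions that vanish at $0$.

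With $y=\exp_x(t\vartheta)$, we have
\[
 g_F^2-g_{\operatorname{Id}}^2
 =\frac{2\inner{x-y}{\xi(x)}}{t^2}+\frac{2\inner{y-x}{\xi(y)}}{t^2}
 +\left|\frac{\xi(y)-\xi(x)}t\right|^2 .
\]
Because $\nu$ is normal, $\inner{x-y}{\nu(x)}/t^2$ and $\inner{y-x}{\nu(y)}/t^2$ are smooth functions of $(x,\vartheta,t)$. Hence the first two terms are small. The difference quotient in the third term is an average of first derivatives of $\xi$ along the geodesic. Its $i$-th derivative in $t$ is $O(N^{i-1})$ by \eqref{eq:xi}, so its square is small.

The metric induced by $F$ differs from that of $M$ by $-2\inner A\xi+\inner{\mathrm d\xi}{\mathrm d\xi}$. Hence $J_F(x)-1$ and $J_F(y)-1$ are small as well. It follows that
\[
 g_F^{\,z}J_F(x)J_F(y)-g_{\operatorname{Id}}^{\,z}
\]
is small. Multiply this expression by $\zeta\jmath$, integrate in $\vartheta$ and $x$, and write the result as $N^{-2}\Psi_N(Nt,\delta,z)$. The function $\Psi_N(\tau,\delta,z)$ is even and compactly supported in $\tau$, and entire in $z$. For $|z+4|\le1/2$, it is bounded uniformly in $N$, and so is each of its derivatives in $(\tau,\delta)$.

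The substitution $\tau=Nt$ now gives
\begin{equation}\label{eq:scaled}
\begin{split}
 B_{M_{N,\delta}}(z)-B_M(z)&=N^{-z-4}I_N(\delta,z)+D_N(\delta,z),\\
 I_N(\delta,z)&=\int_0^\infty\tau^{z+1}\Psi_N(\tau,\delta,z)\dd\tau ,
\end{split}
\end{equation}
first for $\re z>-2$ and then by continuation. Here $D_N$ is the difference of the far parts. It is entire, and it is $O(N^{-2})$ for $|z+4|\le1/2$, together with its derivatives in $\delta$.

Apply \eqref{eq:mellin} to $I_N$ on the circle $|z+4|=1/2$. There $\re z+1\le-5/2$, so the integral over $[1,\infty)$ is bounded in terms of $\sup|\Psi_N|$ alone. The other terms involve only three derivatives of $\Psi_N$ on $[0,1]$. Thus $I_N$ and its derivatives in $\delta$ are bounded on this circle, uniformly in $N$. By Cauchy's formula,
\[
 I_N(\delta,z)=\frac{\alpha_N(\delta)}{z+4}+\widetilde\alpha_N(\delta)+O(z+4),
\]
with $\widetilde\alpha_N$ uniformly bounded in $C^2[-1,1]$.

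Insert $N^{-z-4}=1-(z+4)\log N+O((z+4)^2)$ into \eqref{eq:scaled}. Comparing residues and using Lemma~\ref{lem:surface}, we find
\[
 \alpha_N(\delta)=R(M_{N,\delta})-R(M)=\frac\pi8\bigl(W(M_{N,\delta})-W(M)\bigr).
\]
Comparing constant terms gives \eqref{eq:log}, with $\rho_N=\widetilde\alpha_N+D_N(\cdot,-4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:xi}, the area and the second fundamental form of $M_{N,\delta}$ are uniformly bounded. So all terms of \eqref{eq:split} other than $P$ stay bounded. For fixed $\delta\ne0$, Lemma~\ref{lem:W} and Proposition~\ref{prop:log} give
\[
 \lim_{N\to\infty}\frac{E_s(M_{N,\delta})}{\log N}=-\frac\pi8\,c\,\delta^2<0 .
\]
Take $\delta_j=1/j$, and choose $N_j$ so that $M_j=M_{N_j,\delta_j}$ satisfies $E_s(M_j)\le-j$. By \eqref{eq:xi}, the perturbation has $C^2$ norm at most $C/j$. This proves (i).

(ii) If $\Delta\equiv0$, then $M$ is totally umbilic, hence a round sphere, and Theorem~\ref{thm:local} applies. Otherwise, choose the support of $\nu$ inside $\{\Delta>0\}$. There the integrands of $\int\Delta\log\Delta$ and of $W$ are smooth functions of the $2$-jet of the embedding, near the $2$-jet of the inclusion. Since $\partial_\delta F$ is bounded in $C^2$, both integrals are smooth in $\delta$ near $0$, with second derivatives at $0$ bounded uniformly in $N$. By \eqref{eq:split}, Lemma~\ref{lem:W} and Proposition~\ref{prop:log},
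\[
 \frac{\mathrm d^2}{\mathrm d\delta^2}\Big|_{\delta=0}E_s(M_{N,\delta})
 =-\Bigl(\frac\pi4\,c+o(1)\Bigr)\log N+O(1).
\]
Fix $N$ for which this is negative. Then $\delta=0$ is not a local minimum of $\delta\mapsto E_s(M_{N,\delta})$. Since $M_{N,\delta}\to M$ in $C^\infty$ as $\delta\to0$, this proves (ii).
\end{proof}

\end{document}
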